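\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dy}{\,\mathrm{d}y}

\title[Endpoint continuity of the fractional maximal operator]{A short proof of the endpoint Sobolev continuity of the fractional maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<\alpha<d$ and let $\CM_\alpha$ be the centered or the non-centered fractional Hardy--Littlewood maximal operator. We give a short, self-contained proof of the theorem of Beltran, Gonz\'alez-Riquelme, Madrid and Weigt that $f\mapsto|\nabla\CM_\alpha f|$ is continuous from $W^{1,1}(\R^d)$ to $L^{d/(d-\alpha)}(\R^d)$. Weigt's endpoint bound for this map is not assumed. Both results follow from one pointwise majorant, whose norm is estimated by Minkowski's inequality.
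\end{abstract}

\maketitle

\section{Introduction}

For $0\leq\alpha<d$ and $f\in L^1_{\loc}(\R^d)$, consider the fractional maximal functions
\[
M_\alpha f(x):=\sup_{r>0}\frac{r^\alpha}{|B(x,r)|}\int_{B(x,r)}|f|,
\qquad
\widetilde M_\alpha f(x):=\sup_{\overline{B(z,r)}\ni x}\frac{r^\alpha}{|B(z,r)|}\int_{B(z,r)}|f|.
\]
The symbol $\CM_\alpha$ stands for either of them. We write $\widetilde M=\widetilde M_0$, and otherwise fix $0<\alpha<d$ and $q:=d/(d-\alpha)$.

The Sobolev regularity of maximal functions goes back to Kinnunen \cite{Kin} for $\alpha=0$ and to Kinnunen and Saksman \cite{KS} for $\alpha>0$. Their arguments bound $\nabla\CM_\alpha f$ for $f\in W^{1,p}(\R^d)$ with $p>1$. The corresponding estimate for $p=1$ is
\begin{equation}\label{eq:bound}
\|\nabla\CM_\alpha f\|_{L^q(\R^d)}\leq C_{d,\alpha}\|\nabla f\|_{L^1(\R^d)}.
\end{equation}
Carneiro and Madrid \cite{CM} proved it for $\alpha\geq1$, and for $\widetilde M_\alpha$ on the line. Radial functions were treated in \cite{LM,BM2}, and the general case is due to Weigt \cite{W}. His proof selects balls by a Vitali argument, replaces them by dyadic cubes, and concludes with an estimate from his work on the variation of the dyadic maximal function \cite{Wd}. For $\alpha=0$, which we do not consider, see the recent preprints \cite{OAI,Long} on the centered operator.

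Since $f\mapsto|\nabla\CM_\alpha f|$ is not sublinear, its continuity is a separate question. Following the work of Luiro \cite{Lu} for $p>1$ and the partial endpoint results in \cite{Ma,BM1,BM2}, it was settled by Beltran, Gonz\'alez-Riquelme, Madrid and Weigt \cite{BGMW}. They reduce to a compact set by means of \cite[Proposition 4.10]{BM1}, truncate the operator, and control the small radii with a localized form of Weigt's theorem. The purpose of this note is to prove the results of \cite{W} (for $W^{1,1}$) and \cite{BGMW} together, using only textbook facts.

\begin{theorem}\label{thm:main}
Let $d\geq1$, $0<\alpha<d$ and $\CM_\alpha\in\{M_\alpha,\widetilde M_\alpha\}$. For every $f\in W^{1,1}(\R^d)$ the function $\CM_\alpha f$ is weakly differentiable and satisfies \eqref{eq:bound}. If $f_j\to f$ in $W^{1,1}(\R^d)$, then
\[
\|\nabla\CM_\alpha f_j-\nabla\CM_\alpha f\|_{L^q(\R^d)}\to0.
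\]
In particular, $f\mapsto|\nabla\CM_\alpha f|$ is continuous from $W^{1,1}(\R^d)$ to $L^{d/(d-\alpha)}(\R^d)$.
\end{theorem}

The idea is to attach to a function $g\geq0$ a length $\rho(y)$ at each point $y$. It is small enough that the average of $g$ over $B(y,\rho(y))$ controls $g(y)$, and large enough that $\int g/\rho\lesssim\|\nabla g\|_1$. A ball that nearly attains the maximal function gets at least half of its mass from points where $\rho$ is at most a fixed multiple of its radius. This leads to
\[
|\nabla\CM_\alpha g(x)|\lesssim\int_{\R^d}\frac{g(y)}{(\rho(y)+|x-y|)^{d+1-\alpha}}\dy,
\]
and Minkowski's inequality gives \eqref{eq:bound}. Because the ball only has to be nearly optimal, the estimate can be applied separately to the terms of a sum of two nonnegative functions. Along a subsequence, we write $f_j$ as a fixed nonnegative function plus a small nonnegative one, and continuity follows by dominated convergence. There is no truncation of radii, no localization in space, and no distinction of cases in $d$ or $\alpha$.

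The new ingredients are this majorant and its use with such a splitting. Several others are borrowed. The reduction of \eqref{eq:bound} to an estimate on optimal balls is from \cite{W}, as is the observation that $\alpha>0$ forces much larger balls nearby to have much smaller averages. The construction of $\rho$ combines Maz'ya's truncation method \cite{Maz} with Calder\'on--Zygmund cubes, and can be seen as a functional form of Gustin's boxing inequality \cite{Gu}. Truncation and level sets are used for related $L^1$ estimates by Ledoux \cite{Le} and Spector \cite{Sp}. Lemmas \ref{lem:balls}, \ref{lem:plus} and \ref{lem:ae} and Proposition \ref{prop:derivative} are versions of known statements, see \cite{KS,Lu,CMP,BM1,BGMW}; we prove them in full.

Section \ref{sec:balls} contains the pointwise estimates and Section \ref{sec:conv} three convergence lemmas. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

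\subsubsection*{Notation}
We write $v_E:=|E|^{-1}\int_Ev$, $v_+:=\max\{v,0\}$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\R^d)}$. The radius of a ball $B$ is $r(B)$, the side length of a cube $Q$ is $\ell(Q)$, and $\omega_d:=|B(0,1)|$. Constants implied by $\lesssim$ depend only on $d$ and $\alpha$.

\section{Estimates on good balls}\label{sec:balls}

\subsection{Standard facts}
We use the Lebesgue differentiation theorem, the a.e.\ finiteness of $\widetilde MF$ for $F\in L^1(\R^d)$, and the following properties of Sobolev functions; see for instance \cite[Chapter 7]{GT}.
\begin{itemize}
\item[(S1)] If $v\in W^{1,1}(\R^d)$ and $t\geq0$, then $(v-t)_+\in W^{1,1}(\R^d)$ and $\nabla(v-t)_+=\chi_{\{v>t\}}\nabla v$. Moreover, $\nabla v=0$ a.e.\ on $\{v=0\}$.
\item[(S2)] If $v\in W^{1,1}(\R^d)$ and $Q$ is a cube, then $\int_Q|v-v_Q|\lesssim\ell(Q)\int_Q|\nabla v|$.
\item[(S3)] Let $v\in L^1_{\loc}(\R^d)$. If $1<p<\infty$ and $\sup_{h\neq0}|h|^{-1}\|v(\cdot+h)-v\|_p<\infty$, then $v$ has a weak gradient in $L^p$. If $1\leq p<\infty$ and $v$ has a weak gradient in $L^p$, then $t^{-1}(v(\cdot+te)-v)\to e\cdot\nabla v$ in $L^p$ as $t\to0$, for each $e\in\R^d$.
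\end{itemize}

\subsection{Good balls}
A ball is \emph{admissible} at $x$ if it appears in the supremum defining $\CM_\alpha f(x)$. For $f\geq0$, the set of \emph{good balls} at $x$ is
\[
\CB_x(f):=\{B\text{ admissible at }x:\ r(B)^\alpha f_B=\CM_\alpha f(x)\}.
\]
We write $B_j\to B$ if the centers and radii converge and $r(B)>0$. In that case $\chi_{B_j}\to\chi_B$ a.e., so that
\begin{equation}\label{eq:averages}
r(B_j)^\alpha(v_j)_{B_j}\to r(B)^\alpha v_B\qquad\text{whenever }v_j\to v\text{ in }L^1(\R^d).
\end{equation}

\begin{lemma}\label{lem:balls}
Let $0\leq f_j\leq F\in L^1(\R^d)$ and $f_j\to f\neq0$ in $L^1(\R^d)$. Suppose that $\widetilde MF(x)<\infty$, and that $B_j$ are admissible balls at $x$ with
\begin{equation}\label{eq:liminf}
\liminf_{j\to\infty}r(B_j)^\alpha(f_j)_{B_j}\geq\CM_\alpha f(x).
\end{equation}
Then a subsequence of $\{B_j\}$ converges to a ball in $\CB_x(f)$.
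\end{lemma}

\begin{proof}
We have $\CM_\alpha f(x)>0$ and
\[
r(B_j)^\alpha(f_j)_{B_j}\leq\min\bigl\{r(B_j)^\alpha\widetilde MF(x),\ \omega_d^{-1}r(B_j)^{\alpha-d}\|F\|_1\bigr\}.
\]
Hence the radii stay in a compact subset of $(0,\infty)$, and the centers are bounded. A subsequence converges to an admissible ball, which is good by \eqref{eq:averages} and \eqref{eq:liminf}.
\end{proof}

Taking $f_j=F=f$ and a maximizing sequence of balls, we see that $\CB_x(f)\neq\emptyset$ for a.e.\ $x$ whenever $0\leq f\in L^1(\R^d)$. For $f=0$ this is trivial.

\subsection{A Hardy-type inequality}

\begin{lemma}\label{lem:hardy}
Let $0\leq g\in W^{1,1}(\R^d)$. There is a measurable function $\rho:\R^d\to(0,\infty)$ such that
\[
g(y)\lesssim g_{B(y,\rho(y))}\quad\text{for a.e. }y
\qquad\text{and}\qquad
\int_{\R^d}\frac g\rho\lesssim\|\nabla g\|_1.
\]
\end{lemma}

\begin{proof}
For $k\in\Z$ let
\[
E_k:=\{2^{k+1}<g\leq2^{k+2}\},\qquad g_k:=(g-2^k)_+-(g-2^{k+1})_+.
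\]
Then $0\leq g_k\leq g$ and $g_k=2^k$ on $E_k$, and (S1) gives $\sum_k|\nabla g_k|=|\nabla g|$ a.e. Let $\CQ_k$ consist of the maximal dyadic cubes $Q$ with $(g_k)_Q>2^{k-d-1}$. These cubes are disjoint. They cover almost all of $E_k$, by Lebesgue differentiation and since $g_k\in L^1$. Comparing $Q$ with its parent, we get
\begin{equation}\label{eq:CZ}
2^{k-d-1}<(g_k)_Q\leq2^{k-1}\qquad\text{for }Q\in\CQ_k.
\end{equation}
Set $\rho:=\sqrt d\,\ell(Q)$ on $E_k\cap Q$ for $k\in\Z$ and $Q\in\CQ_k$. On the remaining set $g=0$ a.e., and there we set $\rho:=1$.

Let $y\in E_k\cap Q$. The ball $B(y,\rho(y))$ contains $Q$ and has comparable volume, so the lower bound in \eqref{eq:CZ} yields
\[
g(y)\leq2^{k+2}\leq2^{d+3}g_Q\lesssim g_{B(y,\rho(y))}.
\]
The upper bound in \eqref{eq:CZ} yields $g(y)\leq 2^{k+2}\leq8\,(g_k(y)-(g_k)_Q)$. Thus, by (S2),
\[
\int_{E_k\cap Q}\frac g\rho\leq\frac8{\ell(Q)}\int_Q|g_k-(g_k)_Q|\lesssim\int_Q|\nabla g_k|.
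\]
Now sum over $Q\in\CQ_k$ and $k\in\Z$.
\end{proof}

\subsection{The majorant}
The next statement is the core of the argument. Its hypothesis involves only the centered operator, the smaller of the two.

\begin{proposition}\label{prop:majorant}
To each $0\leq g\in W^{1,1}(\R^d)$ one can associate a measurable function $Tg:\R^d\to[0,\infty]$ with $\|Tg\|_q\lesssim\|\nabla g\|_1$ and the following property. If $B$ is a ball of radius $r$ with $x\in\overline B$ and $M_\alpha g(x)\leq2r^\alpha g_B$, then
\[
r^{\alpha-1}g_B\leq Tg(x).
\]
\end{proposition}

\begin{proof}
With $\rho$ from Lemma \ref{lem:hardy}, define
\[
P(x):=\int_{\R^d}\frac{g(y)}{(\rho(y)+|x-y|)^{d+1-\alpha}}\dy.
\]
Since $(d+1-\alpha)q=d+q$, scaling shows that $\|(s+|\cdot|)^{\alpha-d-1}\|_q=c_{d,\alpha}/s$ for all $s>0$, with $c_{d,\alpha}<\infty$. By Minkowski's integral inequality,
\[
\|P\|_q\leq c_{d,\alpha}\int_{\R^d}\frac g\rho\lesssim\|\nabla g\|_1.
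\]

Let $x$ and $B$ be as in the statement, and let $K\geq2$. If $y\in B$ and $\rho(y)>Kr$, then $B(y,\rho(y))\subset B(x,2\rho(y))$. For almost every such $y$ we therefore have
\[
g(y)\lesssim g_{B(x,2\rho(y))}\leq\rho(y)^{-\alpha}M_\alpha g(x)\leq2K^{-\alpha}g_B.
\]
As $\alpha>0$, we can fix $K=K(d,\alpha)$ so that $g\leq g_B/2$ a.e.\ on $B\cap\{\rho>Kr\}$. This set then carries at most half of $\int_Bg$. On the rest of $B$ we have $\rho(y)+|x-y|\leq(K+2)r$, and so
\[
\omega_dr^dg_B\leq2\int_{B\cap\{\rho\leq Kr\}}g\leq2\bigl((K+2)r\bigr)^{d+1-\alpha}P(x).
\]
Thus $Tg:=2\omega_d^{-1}(K+2)^{d+1-\alpha}P$ has the required properties.
\end{proof}

\subsection{The gradient of the maximal function}
The inequality in \eqref{eq:derivative} below comes from the argument of Kinnunen and Saksman \cite{KS}. The identity is Luiro's formula \cite{Lu}, which we obtain by a comparison as in \cite{HM}. Weak differentiability follows from a pointwise inequality in the style of Haj\l asz \cite{Ha}.

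\begin{proposition}\label{prop:derivative}
Let $0\leq f\in W^{1,1}(\R^d)$. Then $u:=\CM_\alpha f$ has a weak gradient in $L^q(\R^d)$. For a.e.\ $x$ and every $B\in\CB_x(f)$,
\begin{equation}\label{eq:derivative}
|\nabla u(x)|\lesssim r(B)^{\alpha-1}f_B
\qquad\text{and}\qquad
\nabla u(x)=r(B)^\alpha(\nabla f)_B.
\end{equation}
\end{proposition}

\begin{proof}
The function $u$ is a supremum of continuous functions, hence measurable. Let $B=B(z,r)\in\CB_x(f)$ and $h\in\R^d$. The ball $B(z+h,r+|h|)$ contains $B$ and is admissible at $x+h$, so
\[
u(x+h)\geq\Bigl(1+\frac{|h|}r\Bigr)^{\alpha-d}u(x)\geq\Bigl(1-(d-\alpha)\frac{|h|}r\Bigr)u(x).
\]
Together with Proposition \ref{prop:majorant}, this gives
\begin{equation}\label{eq:enlarge}
u(x)-u(x+h)\leq(d-\alpha)|h|\,r^{\alpha-1}f_B\leq(d-\alpha)|h|\,Tf(x).
\end{equation}
The ball $B+h$ is also admissible at $x+h$, so
\begin{equation}\label{eq:translate}
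u(x+h)-u(x)\geq r^\alpha\bigl(f(\cdot+h)-f\bigr)_B.
\end{equation}

Good balls exist at almost every point, and $u$ is finite wherever they do. Taking $x+h$ in \eqref{eq:enlarge} to be one fixed such point shows that $u\in L^1_{\loc}$. Applying \eqref{eq:enlarge} at both $x$ and $x+h$ shows that, for each $h$,
\[
|u(x+h)-u(x)|\leq(d-\alpha)|h|\bigl(Tf(x)+Tf(x+h)\bigr)\qquad\text{for a.e. }x.
\]
Since $Tf\in L^q$ and $1<q<\infty$, (S3) shows that $u$ has a weak gradient in $L^q$. It also provides a sequence $t_n\downarrow0$ such that, for a.e.\ $x$,
\[
t_n^{-1}\bigl(u(x+t_ne)-u(x)\bigr)\to e\cdot\nabla u(x)\qquad\text{for all }e\in\{\pm e_1,\dots,\pm e_d\}.
\]
Fix such an $x$ and any $B\in\CB_x(f)$. Put $h=t_ne$ in \eqref{eq:enlarge} and \eqref{eq:translate}, divide by $t_n$ and let $n\to\infty$, using (S3) for $f$ with $p=1$. We obtain
\[
-e\cdot\nabla u(x)\leq(d-\alpha)r^{\alpha-1}f_B,\qquad e\cdot\nabla u(x)\geq r^\alpha\,e\cdot(\nabla f)_B.
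\]
As $e$ takes both signs, \eqref{eq:derivative} follows.
\end{proof}

\begin{corollary}\label{cor:split}
If $g,h\in W^{1,1}(\R^d)$ are nonnegative, then $|\nabla\CM_\alpha(g+h)|\lesssim Tg+Th$ a.e.
\end{corollary}

\begin{proof}
Let $f=g+h$, and let $B\in\CB_x(f)$ have radius $r$. By symmetry we may assume that $f_B\leq2g_B$. Since $g\leq f$,
\[
M_\alpha g(x)\leq\CM_\alpha f(x)=r^\alpha f_B\leq2r^\alpha g_B.
\]
Proposition \ref{prop:majorant} now gives $r^{\alpha-1}f_B\leq2Tg(x)$, and we conclude by \eqref{eq:derivative}.
\end{proof}

\section{Convergences}\label{sec:conv}

\subsection{Positive parts}

\begin{lemma}\label{lem:plus}
The maps $v\mapsto v_+$ and $v\mapsto|v|$ are continuous on $W^{1,1}(\R^d)$.
\end{lemma}

\begin{proof}
As $|v|=v_++(-v)_+$, we only consider the first map. Let $v_j\to v$ in $W^{1,1}$. Every subsequence has a further subsequence converging a.e., so we may assume that $v_j\to v$ a.e. Clearly $(v_j)_+\to v_+$ in $L^1$, and by (S1),
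\[
|\nabla(v_j)_+-\nabla v_+|\leq|\nabla v_j-\nabla v|+|\chi_{\{v_j>0\}}-\chi_{\{v>0\}}|\,|\nabla v|.
\]
The last term vanishes a.e.\ on $\{v=0\}$ and tends to zero a.e.\ on $\{v\neq0\}$. By dominated convergence it tends to zero in $L^1$.
\end{proof}

In the rest of this section, $f$ and $f_j$ are functions in $W^{1,1}(\R^d)$ satisfying
\begin{equation}\label{eq:fast}
f,f_j\geq0,\qquad f\neq0,\qquad\sum_{j\geq1}\|f_j-f\|_{W^{1,1}}<\infty.
\end{equation}
By (S1), $|v|$ and $v$ have the same $W^{1,1}$ norm. Hence the functions $H_N:=\sum_{j\geq N}|f_j-f|$ belong to $W^{1,1}(\R^d)$ and tend to zero in that space as $N\to\infty$.

\subsection{A common minorant}

\begin{lemma}\label{lem:minorant}
Assume \eqref{eq:fast} and let $\varepsilon>0$. There are $g\in W^{1,1}(\R^d)$ and $N\geq1$ such that $\|f-g\|_{W^{1,1}}<\varepsilon$ and $0\leq g\leq f_j$ for all $j\geq N$.
\end{lemma}

\begin{proof}
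For $j\geq N$ we have $f-H_N\leq f_j$, and hence $(f-H_N)_+\leq f_j$. By Lemma \ref{lem:plus}, $(f-H_N)_+\to f$ in $W^{1,1}$. Take $g=(f-H_N)_+$ with $N$ large.
\end{proof}

\subsection{Pointwise convergence of the gradients}

\begin{lemma}\label{lem:ae}
Assume \eqref{eq:fast}. Then $\nabla\CM_\alpha f_j\to\nabla\CM_\alpha f$ a.e.
\end{lemma}

\begin{proof}
All $f_j$ are bounded by $F:=f+H_1\in L^1$. For a.e.\ $x$ we have $\widetilde MF(x)<\infty$, there are balls $B_j\in\CB_x(f_j)$, and \eqref{eq:derivative} holds for $f$ and for every $f_j$. Fix such an $x$. For each ball $A$ admissible at $x$,
\[
r(B_j)^\alpha(f_j)_{B_j}\geq r(A)^\alpha(f_j)_A\to r(A)^\alpha f_A,
\]
which proves \eqref{eq:liminf}. By Lemma \ref{lem:balls}, every subsequence of $\{B_j\}$ has a further subsequence converging to some $B\in\CB_x(f)$. Along it, \eqref{eq:derivative} and \eqref{eq:averages} give
\[
\nabla\CM_\alpha f_j(x)=r(B_j)^\alpha(\nabla f_j)_{B_j}\to r(B)^\alpha(\nabla f)_B=\nabla\CM_\alpha f(x).
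\]
The limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We have $\CM_\alpha f=\CM_\alpha|f|$, so by (S1) and Lemma \ref{lem:plus} we may assume that all functions are nonnegative. Propositions \ref{prop:majorant} and \ref{prop:derivative} show that $\CM_\alpha f$ is weakly differentiable with $|\nabla\CM_\alpha f|\lesssim Tf$ a.e. This proves \eqref{eq:bound}, and with it the continuity at $f=0$.

Now let $f_j\to f\neq0$ in $W^{1,1}(\R^d)$, and put
\[
D_j:=|\nabla\CM_\alpha f_j-\nabla\CM_\alpha f|.
\]
It is enough to show that every subsequence has a further subsequence along which $\|D_j\|_q\to0$. We may thus assume \eqref{eq:fast}, and then $D_j\to0$ a.e.\ by Lemma \ref{lem:ae}.

Given $\varepsilon>0$, take $g$ and $N$ from Lemma \ref{lem:minorant}. For $j\geq N$, Corollary \ref{cor:split} applies to the splitting $f_j=g+(f_j-g)$. With a constant $C=C(d,\alpha)$, it gives
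\[
D_j\leq G+C\,T(f_j-g)\quad\text{a.e.},\qquad\text{where }G:=|\nabla\CM_\alpha f|+C\,Tg\in L^q(\R^d).
\]
Consequently
\[
D_j\leq\min\{D_j,G\}+C\,T(f_j-g)\quad\text{a.e.}
\]
Since $G$ does not depend on $j$, the first term tends to zero in $L^q$ by dominated convergence. Proposition \ref{prop:majorant} bounds the second, and we arrive at
\[
\limsup_{j\to\infty}\|D_j\|_q\lesssim\limsup_{j\to\infty}\|\nabla(f_j-g)\|_1=\|\nabla(f-g)\|_1<\varepsilon.
\]
As $\varepsilon$ was arbitrary, $\|D_j\|_q\to0$. The last assertion of the theorem follows from the inequality $\bigl||\nabla\CM_\alpha f_j|-|\nabla\CM_\alpha f|\bigr|\leq D_j$. \qed

\begin{remark*}
The same proof gives Theorem \ref{thm:main} with $L^q$ replaced by the smaller Lorentz space $L^{q,1}$. Indeed, $(1+|\cdot|)^{\alpha-d-1}\in L^{q,1}$, and the $L^{q,1}$ norm is translation invariant, scales like the $L^q$ norm, and obeys Minkowski's integral inequality. Hence $\|Tg\|_{L^{q,1}}\lesssim\|\nabla g\|_1$. Dominated convergence also holds in $L^{q,1}$, so this section applies unchanged.
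\end{remark*}

\end{document}
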